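# An elementary proof that the period divides the étale index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antieau proved that the period of a class $\alpha\in H^2(U_{\mathrm{et}},\mathbb G_m)$ divides its étale index. We give a short proof directly from the definitions. A 2-cycle in the nerve of Quillen's $Q$-construction has a determinant, which is a unit. From an étale $K$-theory class of rank $n$ we write down 2-cycles whose determinants form a cochain with coboundary representing $n\alpha$. The proof works on every scheme.

## 1. Introduction

Let $U$ be a connected scheme and let $\alpha\in H^2(U_{\mathrm{et}},\mathbb G_m)$. The *period* $\operatorname{per}(\alpha)$ is the order of $\alpha$. The *étale index* $\operatorname{eti}(\alpha)$ generates the group of ranks of classes in $\alpha$-twisted étale $K$-theory. It is also defined through the descent spectral sequence. We recall both definitions in §2 and treat both, so no convergence hypothesis is needed.

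**Theorem.** *For every connected scheme $U$ and every $\alpha\in H^2(U_{\mathrm{et}},\mathbb G_m)$,*
$$\operatorname{per}(\alpha)\mid\operatorname{eti}(\alpha).$$

### Previous work

The theorem is due to Antieau [1, §8], who assumes that $U$ is geometrically connected and quasi-separated. He first proves that the homotopy limit and Postnikov spectral sequences of a cosimplicial space agree. He uses this to construct a Čech approximation to the descent spectral sequence, and then computes $d_2(1)=\alpha$ in the approximation. Analogous differentials were computed by Atiyah and Segal in topology [4, Proposition 4.6] and by Kahn and Levine in the motivic setting [8]. Antieau and Williams showed that the divisibility can be strict [3].

For a twisted vector bundle of rank $n$, the equation $n\alpha=0$ is classical: take determinants of the transition maps. The same holds for twisted perfect complexes; see, for example, [7, §2.2]. The difficulty is that an étale $K$-theory class need not come from such an object. Even over a field, the étale index can be smaller than the index [2, §6].

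The shortest route to the theorem that I know from the present literature is to sheafify the determinant. One constructs it as a homotopy coherent map from twisted $K$-theory to a twisted Picard stack. One extends the map to étale $K$-theory using descent for that stack. Finally, one identifies the rank $n$ part of the stack with a gerbe of class $n\alpha$. Twisted Picard sheaves and twisted determinants are developed, using sheaves of spectra, by Ramzi [10, §2].

### What is new

The contribution is the proof. We apply the Hurewicz map and work with ordinary chains. Then the determinant is needed only as a homomorphism of abelian sheaves
$$\mathcal H_2(BQ)\longrightarrow \mathbb G_m,$$
which can be defined by linear algebra. Étale sheafification does not change homology sheaves, so no extension problem arises.

The proof uses no comparison of spectral sequences, no spectra, no coherent determinant map and no descent theorem. It also avoids Quillen's "$+=Q$" theorem and the computation of $K_1$ of a local ring. The only $K$-theoretic input is $\pi_1BQ=K_0$, which is already needed to define the rank.

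Multiplicativity of top exterior powers is of course an old idea, and its relation to the $Q$-construction underlies Deligne's determinant functors [5, §4]. We construct what we need from scratch.

The proof occupies §§3–4. In §5, which is not needed for the theorem, the same calculation recovers Antieau's formula for $d_2(1)$.

## 2. Definitions

All presheaves are on the small étale site of $U$, and "locally" means on the members of an étale cover. Chains are simplicial chains with integer coefficients. For a presheaf $Y$ of pointed simplicial sets, let $\underline\pi_k(Y)$ and $\mathcal H_k(Y)$ be the sheaves associated with $V\mapsto\pi_kY(V)$ and $V\mapsto H_k(Y(V))$.

**Twisted bundles.** Let $\mathcal E(V)$ be the exact category of $\alpha$-twisted vector bundles on $V$. Twisted line bundles exist locally, and any two are locally isomorphic. If $L$ is one, then $\mathcal Hom(L,-)$ is an exact equivalence from twisted bundles to ordinary bundles.

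The twisted line bundles form a gerbe of class $\alpha$. Concretely [6, IV.3], take any cover $\{U_i\}$, any twisted line bundles $L_i$ on $U_i$, and any isomorphisms $\theta_{ij}\colon L_i\to L_j$ on the overlaps. The units $a_{ijk}$ defined by
$$\theta_{jk}\theta_{ij}=a_{ijk}\,\theta_{ik}\tag{1}$$
form a cocycle representing $\alpha$. (The opposite convention for twisted sheaves gives $-\alpha$, which has the same period.)

As usual, $\theta_{ij}$ may exist only on the members of a cover of $U_i\times_UU_j$. The index $ij$ then denotes a member of that cover. An equation with indices $ijk$ is read, for each choice of members $ij$, $jk$, $ik$, on their common pullback over $U_i\times_UU_j\times_UU_k$. With this convention, (1) requires no hypothesis on $U$.

**The $Q$-construction** [9, §2]. The category $Q\mathcal E(V)$ has the same objects as $\mathcal E(V)$. An arrow $M\to M'$ consists of subbundles $A\subset B\subset M'$ and an isomorphism $M\cong B/A$. Here subbundles have locally free quotients. Arrows are composed by taking preimages of subbundles.

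Every isomorphism $\theta\colon E\to E'$ is an arrow, with $A=0$ and $B=E'$. Every $E$ receives two distinguished arrows from $0$:
$$i_E\quad(A=B=0),\qquad\qquad q_E\quad(A=B=E).$$
They satisfy $\theta i_E=i_{E'}$ and $\theta q_E=q_{E'}$.

Let $X(V)$ be the nerve of $Q\mathcal E(V)$, pointed at $0$. Write $(f,g)$ for the 2-simplex "$f$, then $g$", so that $\partial(f,g)=f+g-gf$.

**Rank.** We have $\pi_1X(V)=K_0(\mathcal E(V))$, where $[E]$ is the loop "$i_E$, then $q_E$ backwards" [9, §2, Theorem 1]. Every twisted bundle is locally a sum of copies of one twisted line bundle, so rank identifies $\underline\pi_1(X)$ with $\mathbb Z$.

Hence any map $X\to Y$ inducing an isomorphism on $\underline\pi_1$ defines a rank map $\pi_1Y(U)\to H^0(U,\mathbb Z)$. An element has rank $n$ exactly when it is locally the image of $n[L]$ for a twisted line bundle $L$.

**The étale index** [1, §§5 and 8]. Let $X\to\mathbb HX$ be a fibrant replacement in the étale local model structure. Let $\cdots\to P_2\to P_1\to P_0$ be its fibrant Postnikov tower. The maps $X\to\mathbb HX$ and $X\to P_m$ are, on stalks, a weak equivalence and an $m$th Postnikov truncation. The descent spectral sequence is the spectral sequence of the tower of fibrations $\{P_m(U)\}$.

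For connected $U$, the étale index is the nonnegative generator of one of the following subgroups of $\mathbb Z$:

* **(a)** the image of the rank map on $K_0^{\alpha,\mathrm{et}}(U)=\pi_1\mathbb HX(U)$;
* **(b)** the group of permanent cycles in $E_2^{0,1}=\pi_1P_1(U)=\mathbb Z$.

By definition, $d_2$ on $E_2^{0,1}$ is the boundary map in the homotopy sequence of the fibration $P_2(U)\to P_1(U)$.

Likewise, we take $\operatorname{per}(\alpha)$ to be the nonnegative generator of $\{n:n\alpha=0\}$. Thus $\alpha$ need not be torsion.

## 3. The determinant of a 2-cycle

For a twisted bundle $E$ and an isomorphism $\theta\colon E\to E'$, define chains in $X$ by
$$\langle E\rangle=i_E-q_E,\qquad\langle\theta\rangle=(i_E,\theta)-(q_E,\theta).$$
The 1-cycle $\langle E\rangle$ represents the Hurewicz image of $[E]$, and
$$\partial\langle\theta\rangle=\langle E\rangle-\langle E'\rangle.\tag{2}$$

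**Lemma.** *There is a homomorphism $\det\colon\mathcal H_2(X)\to\mathbb G_m$ such that, for any isomorphisms of twisted line bundles satisfying* (1),
$$\det\bigl(\langle\theta_{ij}\rangle+\langle\theta_{jk}\rangle-\langle\theta_{ik}\rangle\bigr)=a_{ijk}.\tag{3}$$

*Proof.* For an arrow $f\colon M\to M'$ given by $A\subset B\subset M'$, put $C(f)=M'/B$. A string of arrows $M_0\to\cdots\to M_r$ exhibits each $M_s$ as a subquotient $B_s/A_s$ of $M_r$, with $B_0\subset\cdots\subset B_r=M_r$. It identifies $C(M_s\to M_t)$ with $B_t/B_s$. In particular, a 2-simplex $(f,g)$ gives an exact sequence
$$0\to C(f)\to C(gf)\to C(g)\to0.$$

Work locally and choose a twisted line bundle $L$. Let $D(f)$ be the top exterior power of $\mathcal Hom(L,C(f))$. The exact sequence gives the usual isomorphism
$$\wedge\colon D(f)\otimes D(g)\xrightarrow{\ \sim\ }D(gf).$$
Any calculation with chains involves only finitely many arrows $f$, and locally we can choose a generator $s_f$ of $D(f)$ for each of them. Define units $\tau(f,g)$ by
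$$s_f\wedge s_g=\tau(f,g)\,s_{gf},$$
and extend $\tau$ multiplicatively to 2-chains.

*On a cycle $z$, the value $\tau(z)$ is independent of the choices.* Replacing each $s_f$ by $v_fs_f$ multiplies $\tau(f,g)$ by $v_fv_gv_{gf}^{-1}$. These factors cancel in $\tau(z)$ because $\partial z=0$. Another choice of $L$ is locally isomorphic to the first, and transporting the generators along the isomorphism leaves $\tau$ unchanged.

*On a boundary, $\tau$ equals $1$.* For a 3-simplex $(f,g,h)$, associativity of the wedge product for the flag $B_1/B_0\subset B_2/B_0\subset B_3/B_0$ gives $(s_f\wedge s_g)\wedge s_h=s_f\wedge(s_g\wedge s_h)$. That is,
$$\tau(f,g)\,\tau(gf,h)=\tau(g,h)\,\tau(f,hg),$$
which says that $\tau(\partial(f,g,h))=1$.

The local values $\tau(z)$ therefore glue to homomorphisms $H_2(X(V))\to\mathbb G_m(V)$ compatible with restriction. Since $\mathbb G_m$ is a sheaf, they induce $\det\colon\mathcal H_2(X)\to\mathbb G_m$.

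To check (3), take $s_f=1$ whenever $C(f)=0$. For the arrow $i_{L_j}$ we have $C(i_{L_j})=L_j$. Call its chosen generator $s_j\in\mathcal Hom(L,L_j)$, and write $\theta_{ij}s_i=t_{ij}s_j$.

The exact sequence of the simplex $(i_{L_i},\theta_{ij})$ is $0\to L_i\xrightarrow{\theta_{ij}}L_j\to0\to0$. That of $(q_{L_i},\theta_{ij})$ consists of zeros. Hence $\tau\langle\theta_{ij}\rangle=t_{ij}$. Applying (1) to $s_i$ gives $t_{ij}t_{jk}t_{ik}^{-1}=a_{ijk}$, which is (3). $\square$

## 4. Proof of the theorem

**Proposition.** *Let $U$ be any scheme. Let $X\to Y$ be a map of presheaves of pointed simplicial sets that induces isomorphisms on $\underline\pi_1$ and $\mathcal H_2$. If some $x\in\pi_1Y(U)$ has rank $n\in\mathbb Z$, then $n\alpha=0$.*

*Proof.* We use the same notation for chains in $X$ and their images in $Y$. Every 2-cycle in $Y(V)$ has a determinant, given by
$$H_2(Y(V))\to\mathcal H_2(Y)(V)\cong\mathcal H_2(X)(V)\xrightarrow{\det}\mathbb G_m(V).$$

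Let $\xi$ be a 1-cycle in $Y(U)$ representing the Hurewicz image of $x$. Since $x$ has rank $n$, there are a cover $\{U_i\}$ and twisted line bundles $L_i$ with $x|_{U_i}=n[L_i]$. So there are 2-chains $p_i$ in $Y(U_i)$ with
$$\partial p_i=n\langle L_i\rangle-\xi.$$
Choose $\theta_{ij}$ and $a_{ijk}$ as in (1). By (2), the chain
$$z_{ij}=n\langle\theta_{ij}\rangle-p_i+p_j$$
is a cycle. Put $u_{ij}=\det z_{ij}$. The $p$'s cancel in the sum
$$z_{ij}+z_{jk}-z_{ik}=n\bigl(\langle\theta_{ij}\rangle+\langle\theta_{jk}\rangle-\langle\theta_{ik}\rangle\bigr).$$
Taking determinants and using (3), we obtain
$$u_{ij}\,u_{jk}\,u_{ik}^{-1}=a_{ijk}^{\,n}.$$
Thus the cocycle $a^n$, which represents $n\alpha$, is a coboundary. $\square$

*Proof of the Theorem.* The Proposition applies to $Y=\mathbb HX$ and to $Y=P_2$. Indeed, in both cases the map $X\to Y$ is, on each geometric stalk, a map of connected spaces that is bijective on $\pi_1$ and $\pi_2$ and surjective on $\pi_3$. Up to homotopy, such a map attaches only cells of dimension at least $4$, so it is bijective on $H_2$. Homotopy and homology groups commute with the filtered colimits defining stalks. Hence $X\to Y$ induces isomorphisms on $\underline\pi_1$ and $\mathcal H_2$.

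Let $n=\operatorname{eti}(\alpha)$. Under definition (a), $\pi_1\mathbb HX(U)$ contains an element of rank $n$. Under definition (b), $d_2(n)=0$, so by exactness $n$ lifts to an element of rank $n$ in $\pi_1P_2(U)$. In either case the Proposition gives $n\alpha=0$. $\square$

## 5. Complement: the differential

Adding one term to the calculation recovers the formula from which Antieau deduced the theorem.

**Complement.** *In $H^2(U_{\mathrm{et}},\mathbb G_m)$ we have $d_2(1)=\alpha$, up to a universal sign fixed by the conventions that identify the $E_2$-term.*

*Proof.* Let $F$ be the fibre of $P_2\to P_1$. Its only nontrivial homotopy sheaf is $\underline\pi_2(F)=\underline\pi_2(X)=\mathcal K_1^\alpha$. The statement involves two standard identifications, which we first make explicit.

The isomorphism $\mathbb G_m\cong\mathcal K_1^\alpha$ sends a unit $\lambda$, viewed as an automorphism of a twisted line bundle, to the sphere formed by the two triangles of $\langle\lambda\rangle$. Taking $\theta_{ij}=\lambda$ and $\theta_{jk}=\theta_{ik}=\mathrm{id}$ in (3) gives $\det\langle\lambda\rangle=\lambda$. So the inverse isomorphism is the Hurewicz map followed by $\det$.

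For the identification $\pi_0F(U)\cong H^2(U,\mathcal K_1^\alpha)$, let $b$ be a vertex of $F(U)$. The stalks of $F$ are simply connected. So we can choose, locally in $F$, paths $e_i$ from the base point to $b$ and 2-chains $w_{ij}$ with $\partial w_{ij}=e_j-e_i$. The class of $b$ is represented by the cocycle
$$c_{ijk}=w_{ij}+w_{jk}-w_{ik},$$
with values in $\mathcal H_2(F)=\mathcal K_1^\alpha$.

To see this, note that the class of $c$ is independent of the choices and natural in $F$. We may therefore compute it in the Dold–Kan model of a truncated injective resolution $I^0\to I^1\to Z^2$ of $\mathcal K_1^\alpha$. There it is the usual procedure for turning $b\in Z^2(U)$ into a Čech cocycle.

Now lift the loop $1\in\pi_1P_1(U)$ to a path $\xi$ in $P_2(U)$ from the base point to a vertex $b\in F(U)$. By definition, $d_2(1)=[b]$. The loop "$\xi$, then $e_i$ backwards" has rank $1$. After refining the cover, we can therefore choose twisted line bundles $L_i$ and 2-chains $p_i$ with
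$$\partial p_i=\langle L_i\rangle-\xi+e_i.$$
With $\theta_{ij}$ as in (1), the chain $\langle\theta_{ij}\rangle-p_i+p_j-w_{ij}$ is a cycle. Its determinant $u_{ij}$ satisfies
$$u_{ij}\,u_{jk}\,u_{ik}^{-1}=a_{ijk}\,(\det c_{ijk})^{-1}.$$
So $\det c$, which represents $d_2(1)$, is cohomologous to $a$, which represents $\alpha$. $\square$
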